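# A short proof of the Hoang–Radosz theorem on blowup with vorticity control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang and Radosz proved that certain solutions of a one-dimensional model of the Euler equations blow up in finite time while the vorticity stays comparable to $x^{-1/2}$. Their proof uses an infinite hierarchy of barriers. We give a one-page proof with no barriers and no continuity argument. A lifespan estimate, applied at every time, gives the sharp upper bound, and the upper bound gives the lower bound. The constants are explicit and the class of data is larger.

## 1. Introduction

On the half-line $x>0$ consider

$$
\omega_t+u\omega_x=\frac{\rho}{x},\qquad \rho_t+u\rho_x=0,\qquad u=-xQ,\qquad Q(x,t)=\int_x^\infty\frac{\omega(y,t)}{y}\,dy. \tag{1}
$$

A *solution* is a $C^1$ pair $(\omega,\rho)$ whose support stays in a compact subset of $(0,\infty)$ on compact time intervals. For data $\omega_0,\rho_0\in C^1_c(0,\infty)$ there is a unique maximal solution on an interval $[0,T)$, and

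$$
T<\infty\quad\Longrightarrow\quad\int_0^T\|\omega(\cdot,t)\|_\infty\,dt=\infty. \tag{2}
$$

These standard facts are proved in Appendix A. We write $X(a,t)$ for the particle trajectory: $\dot X=u(X,t)$, $X(a,0)=a$.

### Previous results

The main theorem of Hoang and Radosz [HR, Theorem 3] concerns a nonempty class of "suitably prepared" data, recalled in Section 3. To the right of a small point $A_0$, these data resemble the singular steady state $(x^{-1/2},1)$. With $A(t)=X(A_0,t)$, the theorem asserts:

* $T<\infty$ and $\int_0^T\|\omega\|_\infty\,dt=\infty$;
* $\phi x^{-1/2}\le\omega(x,t)\le\psi x^{-1/2}$ for $A(t)<x\le\lambda_0$ and $t<T$, with positive constants $\phi,\psi,\lambda_0$;
* there is $T_1>0$ such that, if the solution stays smooth on $[0,T_1)$, then $A(t)\to0$ as $t\to T_1$.

Their proof traps $\omega$ between barriers $\phi_nx^{-p_n}$ and $\psi_nx^{-q_n}$ on infinitely many scales, with $p_n\uparrow\frac12$ and $q_n\downarrow\frac12$. It needs a multiscale velocity estimate, compatibility conditions between the scales, and a simultaneous bootstrap for all the barriers. I know of no other proof. The two-dimensional analogue [HORY] also uses barriers, and obtains unequal exponents.

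Blowup alone is easier. Kiselev and Yang [KY, Section 3] prove it for (1) from a differential inequality along one trajectory. Their argument uses the analogue of an identity of Choi, Kiselev and Yao [CKY, Lemma 4.1], and does not address the profile of $\omega$.

### What is new

Step 1 below rederives the Kiselev–Yang inequality and integrates it from an arbitrary starting time, a familiar way of obtaining blowup rates. The new observation is that the resulting estimate, $T-s\le K\sqrt{A(s)}$, already implies both sharp bounds on $\omega$ (Steps 2 and 3). This gives the following stronger form of the theorem.

**Theorem.** *Let $\omega_0,\rho_0\in C_c^1(0,\infty)$ be nonnegative and let $0<A_0<B_0$. Suppose that, for positive constants $c,C,m,M$,*

$$
\begin{aligned}
\omega_0(x)&\le Cx^{-1/2}, & \rho_0(x)&\le M &&\text{for } x\ge A_0,\\
\omega_0(x)&\ge c\,x^{-1/2}, & \rho_0(x)&\ge m &&\text{for } A_0\le x\le B_0.
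\end{aligned} \tag{H}
$$

*Put $A(t)=X(A_0,t)$, $B(t)=X(B_0,t)$ and*

$$
K=\frac{\pi}{\sqrt{2m(1-A_0/B_0)}},\qquad T_1=K\sqrt{A_0},\qquad \psi=C+2KM,\qquad \phi=\min\Big\{c,\frac m\psi\Big\}.
$$

**(a)** *We have $T\le T_1$ and $\int_0^T\|\omega\|_\infty\,dt=\infty$. Moreover $A(t)\le A_0\cos^2\frac{\pi t}{2T_1}$ for $t<T$.*

**(b)** *For all $t<T$,*

$$
\omega(x,t)\le\psi x^{-1/2}\quad\text{if } x\ge A(t),\qquad\quad \omega(x,t)\ge\phi x^{-1/2}\quad\text{if } A(t)\le x\le B(t).
$$

**(c)** *The number $\lambda=\inf_{t<T}B(t)$ is positive, and $\sqrt\lambda\ge\sqrt{B_0}-\psi K\sqrt{A_0}$.*

The density need not be constant and $A_0$ need not be small. If $A_0\le B_0/2$, then $K\le\pi/\sqrt m$, so the bounds are uniform as $A_0\to0$. The constants $\phi,\psi,T_1$ do not depend on the data to the left of $A_0$.

## 2. Proof of the theorem

Along a trajectory $X=X(a,t)$,

$$
\rho(X,t)=\rho_0(a),\qquad \omega(X,t)=\omega_0(a)+\rho_0(a)\int_0^t\frac{ds}{X(a,s)}. \tag{3}
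$$

Hence $\omega,\rho\ge0$, and the particles move to the left, keeping their order. Also

$$
\frac{d}{dt}\log\frac BA=\int_A^B\frac\omega y\,dy\ge0,\qquad\text{so}\qquad \frac AB\le\frac{A_0}{B_0}. \tag{4}
$$

### Step 1. The remaining lifespan

Since $\omega_t=\rho/x+xQ\omega_x$ and $Q_x=-\omega/x$, an integration by parts gives

$$
Q_t+uQ_x=\int_x^\infty\Big(\frac\rho{y^2}+Q\omega_y\Big)dy+Q\omega=\int_x^\infty\Big(\frac{\rho}{y^2}+\frac{\omega^2}{y}\Big)dy. \tag{5}
$$

Let $z=-\log A$ and $k=m(1-A_0/B_0)$. Then $\dot z=Q(A,t)\ge0$. By (5) and (4),

$$
\ddot z\ge\int_A^B\frac m{y^2}\,dy=\frac mA\Big(1-\frac AB\Big)\ge ke^z.
$$

So $z$ is strictly increasing and $\dot z^2-2ke^z$ is nondecreasing. For $0\le s<t<T$ this gives $\dot z(t)^2\ge2k(e^{z(t)}-e^{z(s)})$. Therefore

$$
t-s\le\int_{z(s)}^{z(t)}\frac{d\zeta}{\sqrt{2k(e^\zeta-e^{z(s)})}}=K\sqrt{A(s)}\cdot\frac2\pi\arccos\sqrt{\frac{A(t)}{A(s)}}.
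$$

The case $s=0$, together with (2), proves (a). For general $s$, letting $t\to T$ gives

$$
T-s\le K\sqrt{A(s)}. \tag{6}
$$

### Step 2. The upper bound

Let $x=X(a,t)$ with $a\ge A_0$, and let $s<t$. The particle moves to the left, so $X(a,s)\ge x$. By (6), also $X(a,s)\ge A(s)\ge(t-s)^2/K^2$. Hence

$$
\int_0^t\frac{ds}{X(a,s)}\le\int_0^\infty\min\Big\{\frac1x,\frac{K^2}{\sigma^2}\Big\}\,d\sigma=\frac{2K}{\sqrt x}.
$$

Since $\omega_0(a)\le Ca^{-1/2}\le Cx^{-1/2}$, formula (3) gives $\omega(x,t)\le\psi x^{-1/2}$. Integrating this bound,

$$
Q(x,t)\le2\psi x^{-1/2}\qquad\text{for }x\ge A(t). \tag{7}
$$

### Step 3. The lower bound

Let $X=X(a,t)$ with $A_0\le a\le B_0$. By (7),

$$
\frac d{dt}\big(\phi X^{-1/2}\big)=\frac\phi2X^{-1/2}Q(X,t)\le\frac{\phi\psi}X\le\frac mX\le\frac d{dt}\,\omega(X,t).
$$

The inequality $\phi X^{-1/2}\le\omega(X,t)$ holds at $t=0$, so it holds for all $t<T$. This proves (b).

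### Step 4. The right endpoint

By (7), $\frac d{dt}\sqrt B\ge-\psi$. Together with (6), this gives, for all $s<T$,

$$
\sqrt{B(s)}-\sqrt\lambda\le\psi(T-s)\le\psi K\sqrt{A(s)}. \tag{8}
$$

The case $s=0$ is the inequality in (c). It already shows that $\lambda>0$ when $A_0$ is small.

For general $A_0$, suppose that $\lambda=0$. Then (8) shows that $B/A$ is bounded. But (4), (b) and (8) give

$$
\frac d{dt}\log\frac BA\ge\frac\phi{\sqrt B}\log\frac BA\ge\frac{\phi\log(B_0/A_0)}{\psi\,(T-t)},
$$

and the right side is not integrable on $[0,T)$. This contradiction proves (c). ∎

## 3. The theorem contains that of Hoang and Radosz

We only have to check that their data satisfy (H). The class is defined in [HR, Definition 4], using the sequences chosen in the proof of [HR, Lemma 6]. Its parameters are $0<A_0<\lambda_0<\lambda_{-1}<\lambda_{-2}<1$ and $\delta,\varepsilon_1,\phi_1,L>0$. For $n\ge1$ put

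$$
\varepsilon_n=\varepsilon_1e^{1-n},\qquad\lambda_n=\lambda_0e^{-Ln^2},\qquad\phi_n=\phi_1\prod_{j=1}^{n-1}\lambda_j^{\varepsilon_j-\varepsilon_{j+1}}.
$$

Suitably prepared data are nonnegative, are compactly supported in $(0,\lambda_{-2}+\delta]$, and satisfy:

* $\rho_0=1$ on $[A_0,\lambda_{-2}]$;
* $\phi_nx^{\varepsilon_n}<\sqrt x\,\omega_0(x)<(\phi_nx^{\varepsilon_n})^{-1}$ for $x\in[\lambda_n,\lambda_{n-1}]$, $x\ge A_0$, $n\ge1$;
* $\omega_0>\phi_1\lambda_0^{-1/2+\varepsilon_1}$ on $[\lambda_0,\lambda_{-1}]$, and $\omega_0<\phi_1^{-1}\lambda_0^{-1/2-\varepsilon_1}-\delta$ on $[\lambda_0,\lambda_{-2}+\delta]$.

If $\phi_1$ is small, the class is nonempty for every $A_0$. It contains $(\chi x^{-1/2},\chi)$, where $0\le\chi\le1$ is a smooth cutoff with the required support and equal to $1$ on $[A_0,\lambda_{-2}]$.

For any suitably prepared data and $A_0\le x\le\lambda_0$, the second condition gives

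$$
\big|\log\big(\sqrt x\,\omega_0(x)\big)\big|\le|\log\phi_1|+\sum_{j\ge1}\varepsilon_j|\log\lambda_j|<\infty.
$$

So (H) holds with $B_0=\lambda_{-1}$, $m=1$, $M=\sup_{x\ge A_0}\rho_0$, and constants $c,C$ that depend only on the parameters other than $A_0$. Also $K$ is bounded independently of $A_0$, because $A_0/B_0<\lambda_0/\lambda_{-1}$.

Part (a) now gives the first and third assertions of [HR, Theorem 3]. Parts (b) and (c) give the second on $[A(t),\lambda]$, for every $A_0$. If $A_0$ is small, as it is in [HR], then (c) gives $\lambda\ge\lambda_0$, so the estimate holds up to the prescribed parameter $\lambda_0$. Explicitly, it suffices that

$$
\psi K\sqrt{A_0}\le\sqrt{\lambda_{-1}}-\sqrt{\lambda_0}. \tag{9}
$$

This proves [HR, Theorem 3].

## 4. Remarks

**1. Other forcing exponents.** The system with forcing $\rho/x^\beta$, $\beta>0$, is also considered in [HR]. The substitution $\xi=x^\beta$ turns it exactly into (1), because $x\partial_x=\beta\xi\partial_\xi$ and $dx/x=\beta^{-1}d\xi/\xi$. So the theorem holds for every $\beta>0$, with all positions raised to the power $\beta$. The profile is then $x^{-\beta/2}$.

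**2. The particle $A(t)$ does not reach the origin.** In [HR, Remark 2(a)] two possibilities are left open: blowup occurs either before $A(t)$ reaches $0$, or at that moment. It always occurs before. By continuity, (H) holds, with other constants, for the pair $(A_0',A_0)$ when $A_0'$ is slightly less than $A_0$. Part (c) for this pair gives $\inf_{t<T}A(t)>0$.

Thus $T<T_1$, and the hypothesis of the third assertion is never met. The essential content of the two-sided bound is its uniformity in $A_0$ and in the cutoff to the left of $A_0$, which our constants provide.

**3. The dependence of (9) on $M$ is necessary.** The definition in [HR] does not bound $\rho_0$ to the right of $\lambda_{-2}$, but the threshold for $A_0$ must depend on such a bound.

To see this, take suitably prepared data vanishing on $[b,\infty)$, where $b=\lambda_{-2}+\delta/2$. Add $N\eta$ to $\rho_0$, where $\eta\ge0$ is a nonzero smooth bump supported in $(b,\lambda_{-2}+\delta)$. After rescaling time, the data become $(N^{-1/2}\omega_0,\,N^{-1}\rho_0+\eta)$, which tend to $(0,\eta)$ as $N\to\infty$.

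The solution with data $(0,\eta)$ blows up by Step 1, which needs no positive lower bound on $\omega_0$. For this solution $X(b,t)\to0$ by (2), because $\omega\le t\|\eta\|_\infty/X(b,t)$. By continuous dependence for the ODE (10) below, for large $N$ the particle $b$ enters $(A(t),\lambda_0]$ before blowup. It carries $\omega=0$, so the lower bound fails there.

## Appendix A. Local existence and the criterion (2)

Let $I\subset(0,\infty)$ be a compact interval containing the supports of the data. Let $E$ be the Banach space of continuous functions on $(0,\infty)$ that vanish outside $I$, with the supremum norm. For $\ell\in E$ set

$$
X_\ell(a)=a\exp\Big(-\int_a^\infty\big(e^{\ell(b)}-1\big)\frac{db}b\Big).
$$

This is an increasing $C^1$ diffeomorphism of $(0,\infty)$, with $X_\ell'/X_\ell=e^\ell/a$. Consider the following ODE in $E$:

$$
\ddot\ell=\rho_0/X_\ell,\qquad\ell(0)=0,\qquad\dot\ell(0)=\omega_0. \tag{10}
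$$

The right side is bounded and Lipschitz on bounded subsets of $E$. By Picard's theorem there is a unique maximal solution, and $\|\ell(t)\|_\infty$ is unbounded if its lifespan is finite. We check that (10) is equivalent to (1).

Given $\ell$, put $X=X_{\ell(t)}$ and define $\omega(X,t)=\dot\ell$ and $\rho(X,t)=\rho_0$. These functions are $C^1$, because $X$ and $\dot\ell=\omega_0+\rho_0\int_0^tds/X$ are $C^1$ in $(a,t)$. The substitution $y=X(b,t)$ gives

$$
\frac{\dot X}X=-\int_a^\infty\dot\ell\,e^\ell\,\frac{db}b=-\int_X^\infty\frac\omega y\,dy.
$$

So $(\omega,\rho)$ solves (1).

Conversely, take a solution of (1). The functions $u/x=-Q$ and $u_x=\omega-Q$ are bounded on compact time intervals, so the flow $X$ is well defined. The function $\ell=\log(a\,\partial_aX/X)$ satisfies

$$
\dot\ell=(u_x-u/x)(X,t)=\omega(X,t).
$$

By (3), $\ell(t)\in E$. Since $X(a,t)=a$ for large $a$, we have $X=X_\ell$. So $\ell$ solves (10).

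Finally, $\|\ell(t)\|_\infty\le\int_0^t\|\omega\|_\infty\,ds$, which proves (2). ∎

## Appendix B. The preliminary theorem with unequal exponents

This appendix is not used above. In [HR, Theorem 2], certain barriers $\phi x^{-p}$ and $\psi x^{-q}$, with $p<q$ and $p+q=\beta$, are shown to persist with unchanged constants. For completeness we recover this too, again without a bootstrap.

By Remark 1 we may work with (1) and $p+q=1$. Put $b=2^\beta$ and $R=4^\beta$, and fix $M\ge1$. In the new variable, the data of [HR, Definition 2] are nonnegative, are supported in $(0,R]$, and satisfy:

* $\rho_0\le M$ everywhere;
* $\rho_0\ge1/M$ and $\omega_0\ge\phi\max\{x^{-p},1\}$ on $[A_0,b]$;
* $\omega_0\le\psi x^{-q}$ on $[A_0,1]$, and $\omega_0\le\psi-\delta$ on $[1,R]$.

Here $\phi,\psi$ are parameters of the class. We choose

$$
\kappa=1-b^{-1/2},\qquad\phi=\frac1M,\qquad\psi=\frac{2M^2}\kappa,\qquad\delta=1,\qquad p=\frac1{\psi(2+\log R)}<\frac12.
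$$

The class is nonempty since $\phi<\psi-\delta$.

**Claim.** *If $A_0$ is small, then (a) holds and $\phi x^{-p}\le\omega\le\psi x^{-q}$ on $[A(t),1]$ for all $t<T$.*

*Proof.* The theorem applies with $B_0=b$, $m=1/M$ and $C=O(A_0^{1/2-q})$. It gives (a), with $T=O(A_0^{1/2})$, and $\sqrt{B(t)}\ge\sqrt b-O(A_0^p)$. For small $A_0$ we therefore have $MT\le\delta$ and $B(t)\ge\sqrt b$. By (3), $\omega\le\psi$ on $[1,R]$ and $\omega\ge\phi$ on $[1,\sqrt b]$.

Since $\kappa\le\min\{1,\log\sqrt b\}$, the three inequalities

$$
Q\ge\kappa\phi x^{-p},\qquad\omega\le\psi x^{-q},\qquad\omega\ge\phi x^{-p}
$$

hold on $[A_0,1]$ at $t=0$, and at $x=1$ for all $t<T$. We propagate them one after another along trajectories $X$ in $[A(t),1]$.

By (5), $\frac d{dt}Q\ge\kappa/(MX)$. Hence

$$
\frac d{dt}Q^2\ge\frac{2\kappa Q}{MX}\ge\frac d{dt}(\kappa\phi X^{-p})^2,
$$

which gives the first inequality. It follows that

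$$
\frac d{dt}(\psi X^{-q})\ge\frac{q\kappa\phi\psi}X\ge\frac MX\ge\frac d{dt}\omega,
$$

which gives the second. Integrating the second yields $Q\le(2+\log R)\psi x^{-q}$ on $[A(t),1]$. Hence

$$
\frac d{dt}(\phi X^{-p})\le\frac1{MX}\le\frac d{dt}\omega,
$$

which gives the third. ∎
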